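\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Learning to Detect an Odd Restless Markov Arm\\ in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learner faces $K$ independent Markov chains on $S$ states and may look at one of them in each time slot. The chains are restless: they move whether or not they are observed. One chain, the odd arm, has a transition matrix different from the common matrix of the rest, and both matrices are unknown. Prior optimality results let the error probability vanish with everything else fixed. We solve the problem in finite time, up to a factor polynomial in $S$ and in the logarithm of the time. Suppose that the arms are in equilibrium and that some valid policy, possibly designed for the true matrices, stops within $T\geq\max\{K,S\}$ slots with probability $1-q$, on average over the position of the odd arm. Then our policy stops within $O(S^{11}T\log^{14}T)$ slots with probability at least $1-32q-T^{-2}$. This holds for every $K$, every error probability up to $1/10$ and every pair of matrices, with no mixing assumption. We characterise the optimal time, up to the same factor, by quantities defined on a single arm. We also prove the corresponding result for best arm identification.
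\end{abstract}

\section{Introduction}
We study the search for an anomalous arm in a multi-armed bandit whose arms are Markov chains on a common finite state space. One arm has transition matrix $P_1$, and every other arm has matrix $P_2$. A learner who knows neither matrix observes one arm per slot, and must name the odd arm quickly while keeping the probability of error below $\epsilon$. Karthik and Sundaresan \cite{ks} found the asymptotically optimal stopping time when unobserved arms stay frozen (\emph{rested} arms). They presented this as a step towards the \emph{restless} case, in which all arms move in every slot. We treat the restless case at a fixed error probability.

\subsection{Prior Works That Deal With Restless Markov Arms}
For known matrices, \cite{ks2} obtains matching bounds as $\epsilon\downarrow0$ when the learner has a ``trembling hand'' that forces random arm selections. The paper \cite{ks3} extends this to unknown matrices under a continuous selection assumption and a regularity assumption. For best arm identification, \cite{krt} treats matrices known up to a permutation, and \cite{ktmt} treats a one-parameter family under a bound on the delay between observations. All these results are asymptotic in $\epsilon$. They rest on a Markov decision problem (MDP) that tracks the delays and last observed states of all arms jointly, and whose size is at least exponential in $K$. The paper \cite{ks2} points out that its constant is hard to compute, and that an arm-by-arm description need not be tight. For an age-of-information objective, \cite{ztz} gives a finite-time upper bound in terms of a spectral gap, using blocks of consecutive observations.

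\subsection{Prior Works on Which the Proofs Draw}
Putting a price on observations in order to decouple arms goes back to Whittle \cite{whittle}. Guha et al.\ \cite{gms} use this idea to approximate optimal rewards in known models. Exploring a situation until it has been seen often enough is the principle of R-max \cite{rmax}. Lemma~\ref{lem:info} is a variant of the Hellinger chain rule \cite{jayram,fhqr}, and plays the role of the change of measure inequality of \cite{kcg}. Lemma~\ref{lem:smooth} is a discrete form of a Nikolskii-type inequality of Borwein and Erd\'elyi for shift-invariant spaces; see \cite[Theorem 14.7]{erdelyi}. We average over the labels of the arms as in \cite{sjr}. Our best arm policy is related to successive halving \cite{kks}.

\subsection{Our Motivation to Study the Finite-Time Problem}
Restlessness matters most when there are many slow arms. Consider two-state arms that flip with probability $1/K$, and an odd arm that flips with probability $2/K$. Two consecutive looks at an arm give squared Hellinger distance of order $1/K$, whereas two looks $K$ slots apart give a constant. Observing the arms one after another therefore wastes a factor of order $K$. In general, the useful delay is unknown, it depends on the state last seen, and the schedules of different arms collide. Letting $\epsilon\downarrow0$ first hides the costs of finding the odd arm, of learning a schedule and of waiting for the chains to mix. We ask for one policy that pays all these costs and still competes with the best policy for each instance.

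\subsection{Contributions}
\begin{enumerate}
\item In Section~\ref{sec:lb}, we give a lower bound that holds for every policy and every horizon. It is expressed through a recursion on a single arm.
\item In Section~\ref{sec:ach}, we give a policy that meets this bound up to a factor $O(S^{11}\log^{14}T)$. Its sampling rule halves time intervals recursively until intervals of that kind have been seen often enough. The rule solves no MDP and does not depend on $\epsilon$.
\item In Section~\ref{sec:main}, we conclude that this policy is optimal on every instance up to that factor, and we prove the same for best arm identification. To our knowledge, these are the first finite-time instance-optimality results for either problem with restless arms.
\end{enumerate}
We have not optimised the exponents or the constants, which are large. The gain is that the factor lost involves no mixing time and no $\epsilon$, and involves $K$ only through $\log T$.

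\subsection{Organisation}
Section~\ref{sec:not} sets up the notation. Sections~\ref{sec:lb} and \ref{sec:ach} present the lower bound and the policy, and Section~\ref{sec:main} combines them. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:sum} concludes.

\section{Notations and Preliminaries}\label{sec:not}
Let $\cA=\{1,\dots,K\}$, $K\geq3$, be the set of arms, and let the state space $\cS$ have $S\geq2$ elements. The arms are independent Markov chains $(X^a_t)_{t\geq0}$. In the configuration $C=(h,P_1,P_2)$, arm $h$ has matrix $P_1$ and the others have matrix $P_2\neq P_1$. The matrices need not be irreducible or aperiodic. In slot $t$, a policy may choose one arm $a$ and observe $X^a_t$. It may randomise. It stops after $\tau$ slots and declares an arm $I$.

Fix $\epsilon\in(0,1/10]$. Let $\Pi(\epsilon)$ be the set of policies with
\begin{equation}
\PP(\tau<\infty,\ I\neq h\mid C,x)\leq\epsilon\quad\text{for all configurations }C\text{ and all initial vectors }x\in\cS^K.\label{eq:Pi}
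\end{equation}
Probabilities over a finite horizon are polynomials in the matrix entries. Hence $\Pi(\epsilon)$ is unchanged if we allow only ergodic matrices, and \eqref{eq:Pi} extends to $P_1=P_2$ with any $h$.

We measure speed in equilibrium. Fix stationary distributions of $P_1$ and $P_2$, and write $\PP(\cdot\mid C)$ when the arms start from them independently. Define
\[
q_\pi(T)=\frac1K\sum_{h\in\cA}\PP^\pi\big(\tau>T\mid(h,P_1,P_2)\big).
\]

\begin{remark}
A policy in $\Pi(\epsilon)$ may be tailored to $(P_1,P_2)$. The average over $h$ only prevents it from guessing the answer. Such a policy needs order $K$ slots. Indeed, until it looks at arm $h$, it behaves as if all arms followed $P_2$, and in that case it stops with probability at most $2\epsilon$. So $q_\pi(T)\geq1-T/K-2\epsilon$.
\end{remark}

Let $T_0$ be the least power of two that is at least $\max\{K,S,8\}$. Unless stated otherwise, $T=2^J\geq T_0$. Thus $J+1\leq4J/3$. Put $\cB=\{1,2,4,\dots,T\}$.

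A \emph{window} on an arm is a time interval $[s,s+T]$. Its \emph{cells} of level $k\in\{0,\dots,J\}$ are the intervals $[s+\ell2^k,s+(\ell+1)2^k]$, $0\leq\ell<2^{J-k}$. They form a binary tree whose root is the window. A cell of level $k$ has \emph{type} $\sigma=(i,k)$ if the arm is in state $i$ at its left endpoint. For a matrix $P$, let $P_\sigma=P^{2^k}(\cdot\mid i)$, the law of the state at the right endpoint.

A cell of level at least $1$ may be \emph{opened}, which amounts to looking at its midpoint. A cell is \emph{visible} if all its proper ancestors are opened. A \emph{list} is a set $U$ of types of level at least $1$, so $|U|\leq SJ$. \emph{Under} $U$, a visible cell is opened exactly when its type is in $U$.

We write $D$ for relative entropy, in nats. For distributions $p,p'$ on $\cS$, let
\[
d_\lambda(p,p')=1-\sum_jp(j)^{1-\lambda}p'(j)^\lambda .
\]
Then $H=\sqrt{d_{1/2}}$ is the Hellinger metric, and $H^2\leq D/2$. A \emph{weight} is a function from types to the multiples of $T^{-6}$ in $[0,1]$. There are at most $e^{7SJ^2}$ weights. The weight of a cell is that of its type. Let $g_{P,Q}(\sigma)$ be $d_\lambda(P_\sigma,Q_\sigma)$ with $\lambda=1/\ln(1/\epsilon)$, rounded down to a multiple of $T^{-6}$. Let $g^H_{P,Q}$ be the same with $\lambda=1/2$.

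\section{The Lower Bound}\label{sec:lb}
Fix a matrix $P$, a weight $g$ and a budget $b\in\cB$. We give each opening the price
\[
\theta_b=\frac1{1000Jb},
\]
and define the list $U^\dagger$ of \emph{rich} types level by level, from the bottom. Take a cell $c$ of type $\sigma$ and level at least $1$. Open $c$, and then open each descendant of rich type as it becomes visible. Let $W(c)$ be the total weight of the proper descendants so exposed, and let
\[
v(\sigma)=\EE\min\{1,W(c)\},
\]
the path in $c$ being drawn from $P$. The type $\sigma$ is rich if $v(\sigma)\geq\theta_b$. Let $V$ be the total weight of the cells of a window that are visible under $U^\dagger$, and set
\[
F_P(y;g,b)=\EE\big[\min\{1,V\}\bigm|\text{the window starts in state }y\big].
\]

For $x\in\cS^K$, let $K(x)$ be the number of arms $a$ with $x_a=x_h$. We call $x$ \emph{$T$-resolvable} for $C=(h,P_1,P_2)$ if two conditions hold.
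\begin{enumerate}
\item[(S)] Some $b\in\cB$ satisfies $bK(x)\leq80T$ and $F_{P_1}(x_h;g^H_{P_1,P_2},b)\geq10^{-3}$.
\item[(V)] For every $h'\neq h$ and every transition matrix $Q$,
\[
F_{P_1}(x_h;g_{P_1,Q},T)+\sum_{a\neq h,h'}F_{P_2}(x_a;g_{P_2,Q},T)\geq10^{-3}.
\]
\end{enumerate}
Condition (S) says that the odd arm can be noticed with its fair share of the looks. Condition (V) says that the suspicion can be verified: no single matrix explains both the odd arm and the others. Let $\phi(T)$ be the probability that an equilibrium vector is not $T$-resolvable. It does not depend on $h$.

\begin{prop}\label{prop:lb}
Every $\pi\in\Pi(\epsilon)$ satisfies $q_\pi(T)\geq\phi(T)/4$.
\end{prop}

The proof refines the looks of an arbitrary policy into a tree of cells. Such a policy opens at most $J$ cells per look, so it gains little from types that are not rich. The details are in Section~\ref{pf:lb}.

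\section{Achievability}\label{sec:ach}
The learner does not know which types are rich. It therefore opens every type until that type has proved expensive many times. If a rich type is expensive, much evidence has already been collected. Otherwise only types that are not rich are discarded.

The policy runs in \emph{epochs} $T=T_0,2T_0,4T_0,\dots$, each of which starts afresh. Epoch $T$ uses the parameters
\begin{gather*}
m=1000S^2J^2,\qquad\Lambda=2\cdot10^4\,mS^3J^2,\qquad R=100J\Lambda,\qquad\delta=\frac m{560SJR},\qquad u=36S\ln T\leq25SJ,\\
n=2\lceil8000J\ln(1/\delta)\rceil,\qquad\Gamma=100SJnT,\qquad\Delta=\lceil3S(J+2)\Gamma/\delta\rceil,\qquad L=\lceil\ln(11KT/\delta)\rceil.
\end{gather*}
Note that $R\leq T^{18}$ and $\delta<10^{-6}$.

\subsection{Rounds and Modes}
An epoch consists of \emph{rounds} of $2L\Delta+T+1$ slots. We count time from the start of the round. Each arm $a$ independently draws $s_a\in\{0,\dots,2L\Delta\}$ with probabilities
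\[
w_s\propto\exp(-|s-L\Delta|/\Delta).
\]
Its window is $[s_a,s_a+T]$, and $\xi_a$ denotes its state at time $s_a$. Arms \emph{request} slots. Each slot is granted to the requesting arm of smallest index, which is then observed. Let $B_a$ be the set of slots granted to arms $1,\dots,a-1$.

An arm \emph{explores with a list} $U$ as follows. It requests $s_a$ and, if this is granted, $s_a+T$. A cell is \emph{reached} if its left endpoint is granted and it is the root or a child of an opened cell. A reached cell with type in $U$ is opened at once, by requesting its midpoint. Cells with a common left endpoint are handled from the top level down. A reached cell whose right endpoint is granted is \emph{recorded}: we store its type and the state at its right endpoint.

Every list starts the epoch with all $SJ$ types. A type is deleted from a list at the end of the round in which it is \emph{charged} on that list for the $m$th time. Each round has one of three modes.
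\begin{enumerate}
\item \emph{Search $(y,b)$}, for $y\in\cS$ and $b\in\cB$. Each participating arm explores with its own list $U_a^{y,b}$, but continues after its first look only if it sees state $y$. Once it has opened $nb$ cells of one type, it \emph{halts}: it opens no more cells in this round, though its outstanding requests stand. That type is then charged, provided $|B_a|\leq\Gamma$.
\item \emph{Pool}. All arms explore with one common list. After the round, add up the opened cells of each type over arms $1,2,\dots$, until with some arm $a^*$ a total reaches $nT$. One type with such a total is charged, and arms $1,\dots,a^*$ are called \emph{served}. If no total reaches $nT$, nothing is charged and all arms are served. A served arm has $|B_a|\leq2K+SJnT\leq\Gamma$.
\item \emph{Watch $a$}. Arm $a$ is observed throughout its window, and all its cells are recorded.
\end{enumerate}

\subsection{The Confidence Sets}
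For a set $G$ of arms, let $N_G(\sigma)$ be the number of cells of type $\sigma$ recorded on $G$ so far in the epoch. Let $\hat p_G(\sigma)$ be the empirical law of their final states. Define
\[
\cC(G)=\big\{Q:\ N_G(\sigma)\,D(\hat p_G(\sigma)\,\|\,Q_\sigma)\leq u+\ln(1/\epsilon)\text{ for all }\sigma\big\},
\]
where $Q$ ranges over transition matrices. Terms with $N_G(\sigma)=0$ are zero, here and below. We write $a$ for the set $\{a\}$.

\subsection{The Policy $\pi^\star(\epsilon)$}
Epoch $T$ has four steps.
\begin{enumerate}
\item Run $R$ search rounds in which all arms participate. Draw $(y,b)$ uniformly from $\cS\times\cB$ in each round.
\item For each type $\sigma$, name two \emph{suspects}: an arm $a_1$ that maximises $N_a(\sigma)$, and an arm that maximises $N_a(\sigma)H^2(\hat p_a(\sigma),\hat p_{a_1}(\sigma))$.
\item Run $R$ more rounds. Each is a pool round with probability $1/2$, and otherwise watches a uniformly chosen suspect.
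\item If some arm $a$ has $\cC(a)\cap\cC(\cA\setminus\{a,a'\})=\emptyset$ for all $a'\neq a$, stop and declare such an arm.
\end{enumerate}
We have $R=O(S^5J^5)$, $1/\delta=O(S^4J^4)$, $n=O(J^2)$, $\Delta=O(S^6J^8T)$ and $L=O(J)$. So epoch $T$ ends after a deterministic number of slots
\begin{equation}
t(T)=O(S^{11}J^{14}T).\label{eq:time}
\end{equation}

\begin{remark}
Steps 1--3 need only counters and empirical distributions. Step 4 asks whether $O(SJ)$ polynomial inequalities in $S^2$ variables, of degree polynomial in $T$, have a common solution. For fixed $S$ and rational $\epsilon$, this can be decided in polynomial time \cite{bpr}.
\end{remark}

\subsection{Performance of $\pi^\star(\epsilon)$}
\subsubsection{Probability of error}
\begin{prop}\label{prop:err}
The policy $\pi^\star(\epsilon)$ belongs to $\Pi(\epsilon)$.
\end{prop}

\subsubsection{Evidence collected by search rounds}
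Let $\cF_r$ be the $\sigma$-algebra generated by the paths of all arms up to the first slot of round $r$, and by the random choices of earlier rounds. The next result holds for arbitrary matrices on the arms.

\begin{prop}\label{prop:search}
Consider $R$ search rounds with uniformly drawn $(y,b)$, in which the participants form an $\cF_r$-measurable set $\cA_r(b)$. Fix an arm $a$ with matrix $P$, and a weight $g$. Let $b(y)$ be the least $b\in\cB$ with $F_P(y;g,b)\geq10^{-3}$, if there is one. Let $p_r(a,g)$ be the conditional probability, given $\cF_r$, that $b=b(\xi_a)$ exists, that $a\in\cA_r(b)$, and that at most $80T/b$ arms $a'\in\cA_r(b)$ have $\xi_{a'}=\xi_a$.

Then the following holds with probability at least $1-2Se^{-m/4}$. For every $t$ with $\sum_{r\leq t}p_r(a,g)\geq\Lambda$, the cells recorded on arm $a$ in the first $t$ rounds have total weight at least $m/2$.
\end{prop}

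\subsubsection{Upper bound on the stopping time}
\begin{prop}\label{prop:ub}
For every configuration $C$, we have $\PP^{\pi^\star(\epsilon)}(\tau>t(T)\mid C)\leq8\phi(T)+T^{-2}$.
\end{prop}

\section{The Main Results}\label{sec:main}
\begin{thrm}\label{thm:odd}
There is an absolute constant $c_0$ with the following property. For all $K\geq3$, $S\geq2$ and $\epsilon\in(0,1/10]$, the policy $\pi^\star(\epsilon)$ belongs to $\Pi(\epsilon)$. For every configuration $C$, every $\pi\in\Pi(\epsilon)$ and every integer $T\geq\max\{K,S\}$,
\[
\PP^{\pi^\star(\epsilon)}\big(\tau>c_0S^{11}T\ln^{14}T\bigm|C\big)\leq32\,q_\pi(T)+T^{-2}.
\]
\end{thrm}
\begin{IEEEproof}
Round $\max\{T,8\}$ up to a power of two. Combine Propositions~\ref{prop:lb}, \ref{prop:err} and \ref{prop:ub} with \eqref{eq:time}, noting that $q_\pi$ is nonincreasing.
\end{IEEEproof}

Summing over epochs gives a bound on the mean. Let $\tau'$ be $K+S$ plus the stopping time of $\pi$, with the odd arm placed uniformly at random. Then the expected stopping time of $\pi^\star(\epsilon)$ is $O(S^{11}\,\EE[\tau'\ln^{14}\tau'])$.

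\begin{remark}
If $P_1$ and $P_2$ are irreducible, then $\pi^\star(\epsilon)$ stops almost surely. To see this, compare it with the policy that, in epoch $T$, watches each arm for one window and applies step 4. That policy is in $\Pi(\epsilon)$ by the proof of Proposition~\ref{prop:err}. It stops almost surely by the ergodic theorem, because the level-$0$ counts grow linearly in $T$ while $u$ grows logarithmically.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:ub} uses equilibrium only to bound the probability that $\xi$ is not resolvable. For an arbitrary initial vector and $T>T_0$, the proposition holds with $\phi(T)+Kd(T)$ in place of $\phi(T)$. Here $d(T)$ is the largest total variation distance of an arm from its stationary law at time $T$.
\end{remark}

We turn to best arm identification. Let arm $a$ have an arbitrary irreducible matrix $P_a$. Fix a nonconstant function $f:\cS\to\mathbb R$, and let $\bar f(P)$ be its stationary mean under $P$. A policy is \emph{$\epsilon$-correct} if, for all such instances and all initial vectors, the probability that it stops and declares an arm not maximising $\bar f(P_a)$ is at most $\epsilon$.

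The policy $\pi^\circ(\epsilon)$ runs $R$ search rounds in epoch $T$, with uniformly drawn $(y,b)$. An irreducible matrix \emph{survives} for arm $a$ as long as it lies in $\cC(a)$ at the end of every completed round of the epoch. Let $\overline m_a$ and $\underline m_a$ be the supremum and infimum of $\bar f$ over the surviving matrices. Before each round, rank the arms by decreasing $\overline m_a$, and let $\cA_r(b)$ consist of the arms of rank at most $80T/b$. At the end of the epoch, stop and declare an arm $a$ if $\underline m_a\geq\overline m_{a'}$ for all $a'\neq a$.

\begin{thrm}\label{thm:best}
For $\epsilon\in(0,1/10]$, the policy $\pi^\circ(\epsilon)$ is $\epsilon$-correct. For every instance with a unique best arm, started in equilibrium, every $\epsilon$-correct policy $\pi$ and every integer $T\geq\max\{K,S\}$,
\[
\PP^{\pi^\circ(\epsilon)}\big(\tau>c_0S^{11}T\ln^{14}T\big)\leq16\,\PP^\pi(\tau>T)+T^{-2}.
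\]
\end{thrm}
There is no average over labels here, so $\pi$ may be tailored to the whole instance.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:lb}}\label{pf:lb}
Let $\mathsf P$ and $\mathsf P'$ be two probability laws. We say that an event $A$ \emph{separates them at order} $\lambda$ if $\mathsf P(A)\geq0.65$ and one of the following holds:
\[
\lambda=1/\ln(1/\epsilon)\ \text{ and }\ \mathsf P'(A)\leq\epsilon,\qquad\text{or}\qquad\lambda=1/2\ \text{ and }\ \mathsf P'(A)\leq1/8.
\]

\begin{lemma}\label{lem:info}
Consider an experiment with an independent random seed and a bounded number of draws. Given the past, the $j$th draw has law $p_j$ under $\mathsf P$ and law $p_j'$ under $\mathsf P'$. Let $Z=\sum_jd_\lambda(p_j,p'_j)$. If an event determined by the experiment separates the laws at order $\lambda$, then $\EE_{\mathsf P}\min\{1,Z\}\geq1/200$.
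\end{lemma}
\begin{IEEEproof}
It suffices to show that $\mathsf P(Z>1/30)>0.15$. Suppose not. End the experiment just before any draw that would take the running sum above $1/30$. For $0\leq d\leq z$, we have $(1-d)(1-z+d)\geq1-z$. By backward induction, the affinity $\sum\mathsf P^{1-\lambda}\mathsf P'^\lambda$ of the shortened experiment is therefore at least $29/30$.

Let $A$ be the separating event. The shortened experiment determines $A'=A\cap\{Z\leq1/30\}$. Put $p=\mathsf P(A')\geq1/2$ and $q=\mathsf P'(A')$. By H\"older's inequality and the weighted AM--GM inequality, the affinity is at most
\[
p^{1-\lambda}q^\lambda+(1-p)^{1-\lambda}(1-q)^\lambda\leq1-p\,\psi(q/p),\qquad\text{where }\psi(z)=1-\lambda+\lambda z-z^\lambda.
\]
The function $\psi$ decreases on $[0,1]$. In the first case, $\psi(2\epsilon)\geq1-\lambda-2^\lambda/e>1/15$, since $\lambda\leq1/\ln10$. In the second case, $\psi(1/4)=1/8$. So the affinity is less than $29/30$, a contradiction.
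\end{IEEEproof}

\begin{lemma}\label{lem:decouple}
Run any policy for at most $T$ slots from a fixed vector $x$. Let arm $a$ have matrix $P_a$ under $\mathsf P$ and matrix $Q_a$ under $\mathsf P'$. Suppose that an event determined by the run separates the laws at order $\lambda$. Let $g_a$ be the weight obtained by rounding down $d_\lambda((P_a)_\sigma,(Q_a)_\sigma)$, and let $t_a$ be the $\mathsf P$-expected number of looks at arm $a$. Then, for any $b_a\in\cB$,
\[
\sum_{a:\,Q_a\neq P_a}\Big[F_{P_a}(x_a;g_a,b_a)+\frac{t_a}{1000\,b_a}\Big]\geq0.0045.
\]
\end{lemma}
\begin{IEEEproof}
Give each arm the window $[0,T]$. Open a cell exactly when the policy looks at that arm in the interior of the cell. Let $Z_a$ be the total $g_a$-weight of the visible cells.

Suppose that the policy looks at arm $a$ at time $t$, and that its previous look at $a$ was at time $t'$ (with $t'=0$ if there was none). Partition $[t',t]$ into maximal cells. These cells are visible. Reveal their right endpoints from left to right, as separate draws. This gives an experiment as in Lemma~\ref{lem:info} that determines the run. It has at most $2KT$ draws, so rounding loses at most $2T^{-4}\leq1/2048$. Hence
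\[
\sum_{a:\,Q_a\neq P_a}\EE_{\mathsf P}\min\{1,Z_a\}\geq\frac1{200}-\frac1{2048}>0.0045.
\]

Now fix $a$, and define the rich types for $(P_a,g_a,b_a)$. If all proper ancestors of a visible cell are rich, the cell is counted in $V$. Otherwise it is counted in $W(c)$, where $c$ is its lowest proper ancestor that is not rich. Thus
\[
\min\{1,Z_a\}\leq\min\{1,V\}+\sum_{c\text{ opened, not rich}}\min\{1,W(c)\}.
\]
Whether $c$ is opened is determined by the seed, the other arms, and the path of arm $a$ up to the left endpoint of $c$. By the Markov property, each term of the sum has conditional mean less than $\theta_{b_a}$. A look lies in the interior of at most $J$ cells. Therefore $\EE_{\mathsf P}\min\{1,Z_a\}\leq F_{P_a}(x_a;g_a,b_a)+\theta_{b_a}Jt_a$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:lb}]
Relabel the arms uniformly at random before running $\pi$. The new policy is in $\Pi(\epsilon)$, and has $\PP(\tau>T\mid C)=q_\pi(T)$ for each $h$. By Markov's inequality, an equilibrium vector $x$ satisfies $\PP(\tau>T\mid C,x)\leq1/4$ with probability at least $1-4q_\pi(T)$. We show that every such $x$ is $T$-resolvable. Let $\mathsf P=\PP(\cdot\mid C,x)$ and $A=\{\tau\leq T,\ I=h\}$, so that $\mathsf P(A)\geq0.65$.

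For (V), let $\mathsf P'$ give matrix $P_2$ to arm $h'$ and matrix $Q$ to every other arm. Then $\mathsf P'(A)\leq\epsilon$. Apply Lemma~\ref{lem:decouple} with all $b_a=T$, and use $\sum_at_a\leq T$.

For (S), let $\mathsf P'$ give matrix $P_2$ to every arm. Again $\mathsf P'(A)\leq\epsilon$. Let $b$ be the smaller of $T$ and the least power of two that is at least $40T/K(x)$. Then $bK(x)\leq80T$. Under $\mathsf P'$, arms with the same initial state are exchangeable, so arm $h$ receives at most $T/K(x)$ looks on average in the first $T$ slots. Hence it receives more than $b$ of them with $\mathsf P'$-probability at most $1/40$. Interrupt the policy just before its $(b+1)$st look at $h$. The event that $A$ occurs or the policy is interrupted separates the laws at order $1/2$. Lemma~\ref{lem:decouple}, with $b_h=b$ and $t_h\leq b$, gives (S).
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:err}}
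In what follows, we reveal the randomness of a round in a fixed order. The mode comes first, and then arms $1,2,\dots,K$ in turn. For each arm, we reveal $s_a$ and then its whole path through the round, in time order. Requests of an arm never affect arms of smaller index, so $B_a$ is known before arm $a$ is revealed. In this order, whether a cell is opened, and whether it is recorded, are both decided at its left endpoint.

\begin{lemma}\label{lem:types}
Let $s\geq0$. With probability at least $1-T^{-3}e^{-s}$, at the end of every round of epoch $T$,
\begin{equation}
N_G(\sigma)\,D(\hat p_G(\sigma)\,\|\,P_\sigma)\leq u+s\label{eq:types}
\end{equation}
for every $\sigma$ and every singleton or complement of a pair $G$ whose arms share a matrix $P$. If \eqref{eq:types} holds with $s=0$, then
\begin{equation}
N_G(\sigma)\,g_{P,Q}(\sigma)>u+1\quad\Longrightarrow\quad Q\notin\cC(G).\label{eq:refute}
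\end{equation}
\end{lemma}
\begin{IEEEproof}
Cells of one type on one arm do not overlap. So, in the above order, the final states of the recorded cells of type $\sigma$ on $G$ form an initial segment of an iid sequence with law $P_\sigma$. The segment has fewer than $2RKT+1\leq T^{21}$ terms. For $N$ iid draws from $p$, the method of types \cite{ck} gives $\PP(N D(\hat p\|p)>z)\leq(N+1)^Se^{-z}$. Take a union bound over $N$, over at most $T^2$ sets $G$ and over at most $T^2$ types. This proves \eqref{eq:types}, because $u\geq(21S+28)\ln T$.

By Jensen's inequality,
\[
(1-\lambda)D(\hat p\|p)+\lambda D(\hat p\|p')\geq-\ln\big(1-d_\lambda(p,p')\big)\geq d_\lambda(p,p').
\]
With $\lambda=1/\ln(1/\epsilon)$, the premise of \eqref{eq:refute} therefore gives $N_G(\sigma)D(\hat p_G(\sigma)\|Q_\sigma)>u+1/\lambda$.
\end{IEEEproof}

Take $s=\ln(1/\epsilon)$. With probability at least $1-\epsilon T^{-3}$, the matrix $P_2$ lies in $\cC(a)\cap\cC(\cA\setminus\{a,h\})$ for every $a\neq h$. In that case epoch $T$ declares no wrong arm. Summing over epochs proves Proposition~\ref{prop:err}.\hfill$\square$

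\subsection{Proof of Proposition~\ref{prop:search}}
We first control collisions. The key fact is that a chain on $S$ states cannot concentrate its chance of being in a given state on a few late times, however slowly it mixes.

\begin{lemma}\label{lem:smooth}
For every matrix $P$, all states $i,y$ and all $t\geq\Delta$,
\[
P^t(y\mid i)\leq\frac S\Delta\sum_{s:\,|s-t|<\Delta}P^s(y\mid i).
\]
\end{lemma}
\begin{IEEEproof}
The sequences $z_s=\sum_jP^s(j\mid i)\psi(j)$, $\psi\in\mathbb R^{\cS}$, form a space of dimension at most $S$ that is closed under forward shifts. Restrict them to $\{0,\dots,\Delta-1\}$, with the $\ell_1$ norm. Choose an Auerbach basis $z^1,\dots,z^d$ of the restricted space, that is, a basis of unit vectors whose coordinate functionals have norm $1$. Then $|z_s|\leq\|z\|_1\sum_j|z^j_s|$ for every $z$ in the space, and $\sum_s\sum_j|z^j_s|=d\leq S$. So some $s_0<\Delta$ satisfies $|z_{s_0}|\leq(S/\Delta)\|z\|_1$ for all $z$. Apply this to $z_s=P^{s+t-s_0}(y\mid i)$.
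\end{IEEEproof}

Call a cell on arm $a$ \emph{clear} if $B_a$ contains neither of its endpoints and no left endpoint of an ancestor. This involves at most $J+2$ slots. Suppose that an arm explores with $U$, and that $c$ is clear and visible under $U$. If the arm has not halted earlier, then $c$ is recorded, and it is opened if its type is in $U$.

\begin{lemma}\label{lem:damage}
Condition on $\cF_r$, the mode and arms $1,\dots,a-1$, and suppose that $|B_a|\leq\Gamma$. Let $\gamma(c)\in[0,1]$ depend only on the position of $c$ within the window of arm $a$ and on the path $(X^a_{s_a+t})_{0\leq t\leq T}$. Then
\[
\EE\sum_{c\text{ not clear}}\gamma(c)\leq\delta\,\EE\sum_c\gamma(c)+\frac\delta K.
\]
\end{lemma}
\begin{IEEEproof}
The normalising constant of $w$ is at least $\Delta$. So $s_a$ lies outside $[\Delta,2L\Delta-\Delta]$ with probability at most $2e^{1-L}$. There are fewer than $2T$ cells, and hence this event contributes at most $4Te^{1-L}\leq\delta/K$.

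For $t$ inside the interval, we have $w_t\leq ew_s$ whenever $|s-t|<\Delta$. Lemma~\ref{lem:smooth} then gives
\[
\PP(s_a=t,\ \xi_a=y)\leq\frac{eS}\Delta\,\PP(\xi_a=y).
\]
Given $\xi_a$, the path in the window is independent of $s_a$. For each position of a cell, at most $(J+2)\Gamma$ values of $s_a$ make it not clear. Finally, $(J+2)\Gamma eS/\Delta\leq\delta$.
\end{IEEEproof}

We use two standard bounds. Let $Y_j\in[0,1]$ be adapted, with conditional means $y_j$. For $z>0$, each of the statements
\begin{equation}
\sum_{j\leq t}Y_j\geq\frac12\sum_{j\leq t}y_j-z\ \text{ for all }t,\qquad\qquad\sum_{j\leq t}Y_j\leq2\sum_{j\leq t}y_j+z\ \text{ for all }t\label{eq:mart}
\end{equation}
holds with probability at least $1-e^{-z}$. This follows from the maximal inequality for nonnegative supermartingales, since the conditional means of $e^{-Y_j}$ and $e^{Y_j}$ are at most $e^{-y_j/2}$ and $e^{2y_j}$ respectively.

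The next lemma says that a rich type is rarely charged without producing evidence.

\begin{lemma}\label{lem:charge}
Let $\cK$ be either a single arm in a search round $(y,b)$, or all but two of the arms in a pool round, in which case put $b=T$. Let the arms of $\cK$ have matrix $P$. Fix a weight $g$, and suppose that the list $U$ used by $\cK$ contains the rich list $U^\dagger$ of $(P,g,b)$. Let $Z$ be the weight recorded on $\cK$ in the round. Given $\cF_r$ and the mode,
\[
\PP(\text{a rich type is charged on }U\text{ and }Z<1)\leq70SJ\delta.
\]
\end{lemma}
\begin{IEEEproof}
In a search round, also condition on the arms of smaller index. We may assume that $|B_a|\leq\Gamma$, since otherwise nothing is charged. Call a cell \emph{ideal} if it would be opened were all requests granted and halting disabled. Every opened cell is ideal, and being ideal depends only on the path in the window. Put $\omega=\theta_bnb\geq16\ln(1/\delta)$.

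Fix a rich type $\sigma$. For an ideal cell $c$ of type $\sigma$, let
\[
Y(c)=\frac{\theta_b}{v(\sigma)}\min\{1,W(c)\}\in[0,1].
\]
Its conditional mean at the left endpoint of $c$ is $\theta_b$. Divide $Y(c)$ into \emph{shares} among the cells counted in $W(c)$, in proportion to their weights. No share exceeds the weight of its cell.

\emph{Step 1: the opened cells carry enough weight.} Suppose that $\sigma$ is charged. Then at least $nb/2$ cells of type $\sigma$ are opened on $\cK$. Call the first $nb/2$ of them \emph{leading}. In a pool round, they lie on served arms, because the two excluded arms contribute at most $2T\leq nT/2$ cells. In a search round, they end no later than the moment the arm halts. In both cases, every clear cell holding a share of a leading cell is recorded. By \eqref{eq:mart}, the probability that $\sigma$ is charged and the leading cells have $\sum Y(c)<\omega/8$ is at most $e^{-\omega/8}\leq\delta$.

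\emph{Step 2: the leading cells belong to a small family of candidates.} In a pool round, let the \emph{candidates} be the ideal cells of type $\sigma$ on served arms of $\cK$. They include the leading cells. Let $\nu$ be their expected number. Whether an arm is served is decided by the arms before it, so Lemma~\ref{lem:damage} applies arm by arm. Clear candidates are opened, and at most $nT+T$ cells of type $\sigma$ are opened on served arms. Thus $(1-\delta)\nu-\delta\leq(n+1)T$, which gives $\nu\leq4nb$.

In a search round, let the candidates of any type be the first $2nb$ ideal cells of that type. Let $E$ be the event that, for some type, at least $nb$ candidates are not clear. By Lemma~\ref{lem:damage} and Markov's inequality, $\PP(E)\leq3SJ\delta$. Outside $E$, every opened cell is a candidate. Otherwise more than $nb$ clear candidates of its type would have been opened before it, and the arm would already have halted.

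\emph{Step 3: little is lost to collisions.} Being a candidate is decided at the left endpoint. So the shares of all candidates of type $\sigma$ have expected sum at most $4nb\theta_b=4\omega$. By Lemma~\ref{lem:damage}, the part held by cells that are not clear has mean at most $4\delta\omega+\delta$. It exceeds $\omega/16$ with probability at most $65\delta$.

Outside these exceptional events, a charge to $\sigma$ implies $Z\geq\omega/8-\omega/16\geq1$. A union bound over $\sigma$ gives a total probability of at most $66SJ\delta+3SJ\delta$.
\end{IEEEproof}

\begin{lemma}\label{lem:account}
Follow one list $U$ through $R$ rounds, and fix a list $U^\dagger$. Let $Z_r\geq0$ be determined by the end of round $r$, let $\chi_r$ indicate a charge on $U$ in round $r$, and let $\alpha_r$ be $\cF_r$-measurable. Suppose that in every round that begins with $U\supseteq U^\dagger$,
\[
\PP(\text{a type in }U^\dagger\text{ is charged and }Z_r<1\mid\cF_r)\leq70SJ\delta,\qquad\EE[\min\{1,Z_r\}+\chi_r\mid\cF_r]\geq\alpha_r.
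\]
Then, with probability at least $1-2e^{-m/4}$, every $t$ with $\sum_{r\leq t}\alpha_r\geq4mSJ$ has $\sum_{r\leq t}Z_r\geq m/2$.
\end{lemma}
\begin{IEEEproof}
Apply \eqref{eq:mart} with $z=m/4$, over the rounds that begin with $U\supseteq U^\dagger$. Since $70SJ\delta R=m/8$, the second bound shows that at most $m/2$ of these rounds charge a type in $U^\dagger$ while $Z_r<1$. Suppose that a type in $U^\dagger$ is deleted by round $t$. The first such type was charged $m$ times in these rounds, so $\sum_{r\leq t}Z_r\geq m/2$.

Otherwise all rounds up to $t$ begin with $U\supseteq U^\dagger$. The first bound, applied to $(\min\{1,Z_r\}+\chi_r)/2$, gives
\[
\sum_{r\leq t}(Z_r+\chi_r)\geq\frac12\sum_{r\leq t}\alpha_r-\frac m2\geq2mSJ-\frac m2.
\]
A list is charged at most $mSJ$ times in all, and the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:search}]
Fix $y$ such that $b=b(y)$ exists. We apply Lemma~\ref{lem:account} to $U=U_a^{y,b}$. Here $U^\dagger$ is the rich list of $(P,g,b)$, and $Z_r$ is the weight recorded on arm $a$ in round $r$. Lemma~\ref{lem:charge} gives the first hypothesis.

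For the second, consider a round with $U\supseteq U^\dagger$ and $a\in\cA_r(b)$. Condition on $\cF_r$, on the mode being $(y,b)$, and on a value of $B_a$ with $|B_a|\leq\Gamma$. Divide $1_{\{\xi_a=y\}}\min\{1,V\}$ into shares among the cells visible under $U^\dagger$, in proportion to their weights. The shares have expected sum at least $10^{-3}\PP(\xi_a=y\mid\cF_r)$. If there is no charge, the arm does not halt, and every clear cell with a share is recorded. By Lemma~\ref{lem:damage}, the conditional mean of $\min\{1,Z_r\}+\chi_r$ is at least $\PP(\xi_a=y\mid\cF_r)/2000-\delta$.

Let $p_r(y)$ be the part of $p_r(a,g)$ on which $\xi_a=y$. If at most $80T/b$ participants start in $y$, then $|B_a|\leq2K+(80T/b)SJnb\leq\Gamma$. Also, $B_a$ is conditionally independent of $\xi_a$. The mode $(y,b)$ has probability at least $1/(2SJ)$. Hence the second hypothesis holds with
\[
\alpha_r=\frac1{2SJ}\Big(\frac{p_r(y)}{2000}-\delta\Big)^+.
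\]
If $\sum_{r\leq t}p_r(a,g)\geq\Lambda$, then some $y$ has $\sum_{r\leq t}p_r(y)\geq\Lambda/S$. For this $y$,
\[
\sum_{r\leq t}\alpha_r\geq\frac{10mS^2J^2-\delta R}{2SJ}\geq4mSJ.
\]
A union bound over $y$ completes the proof.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:ub}}
Consider a version of the policy that always runs epoch $T$. Rounds begin at deterministic times, and the $s_a$ are independent of the paths. So, in each round, $\xi=(\xi_a)_{a\in\cA}$ is an equilibrium vector. Call round $r$ \emph{good} if
\[
\PP(\xi\text{ is }T\text{-resolvable}\mid\cF_r)\geq1/2.
\]
By Markov's inequality, a round fails to be good with probability at most $2\phi(T)$. By Markov's inequality again, steps 1 and 3 each contain at least $R/2$ good rounds, except with total probability $8\phi(T)$. No independence between rounds is needed here. We work on this event and on the event \eqref{eq:types} with $s=0$.

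\subsubsection{The odd arm becomes a suspect}
Let $g=g^H_{P_1,P_2}$. By (S), $p_r(h,g)\geq1/2$ in each good round of step 1. Since $R/4\geq\Lambda$, Proposition~\ref{prop:search} shows that arm $h$ records weight at least $m/2$, except with probability $2Se^{-m/4}$. There are at most $4SJ/3$ types. So some $\sigma$ has
\[
N_h(\sigma)H^2\big((P_1)_\sigma,(P_2)_\sigma\big)\geq375SJ>8u.
\]
If $h$ is the arm $a_1$ chosen for $\sigma$, it is a suspect. Otherwise $a_1$ follows $P_2$. By \eqref{eq:types}, $H^2\leq D/2$ and the triangle inequality, the quantity $\sqrt{N_a(\sigma)}\,H(\hat p_a(\sigma),\hat p_{a_1}(\sigma))$ is at most $\sqrt{2u}$ for $a\neq h$. For $a=h$, it exceeds $\sqrt{8u}-\sqrt{2u}=\sqrt{2u}$. So $h$ is again a suspect.

\subsubsection{Every alternative is refuted}
Fix $h'\neq h$ and a pair of weights of the form $(g_1,g_2)=(g_{P_1,Q},g_{P_2,Q})$. Let $\cK=\cA\setminus\{h,h'\}$. For a round $r$ of step 3, let $Z_r$ be the $g_1$-weight recorded on $h$ plus the $g_2$-weight recorded on $\cK$. We apply Lemma~\ref{lem:account} to the common list $U$, with $U^\dagger$ the rich list of $(P_2,g_2,T)$. Lemma~\ref{lem:charge} gives the first hypothesis.

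For the second, consider a good round with $U\supseteq U^\dagger$, and suppose that $h$ is a suspect. Put $\eta=1/4000$. By (V), at least one of the following holds.

\emph{Case 1: $\EE[F_{P_1}(\xi_h;g_1,T)\mid\cF_r]\geq\eta$.} Arm $h$ is watched with probability at least $1/(8SJ)$, and then all its cells are recorded. So $\EE[\min\{1,Z_r\}\mid\cF_r]\geq\eta/(8SJ)$.

\emph{Case 2: $\sum_{a\in\cK}\EE[F_{P_2}(\xi_a;g_2,T)\mid\cF_r]\geq\eta$.} Condition on $\cF_r$ and on the pool mode. Let $V_a$ be the $g_2$-weight visible under $U^\dagger$ on arm $a\in\cK$. Put $Y_a=\beta\min\{1,V_a\}$, with $\beta\in(0,1]$ chosen so that $\sum_a\EE Y_a=\eta$. The $Y_a$ are independent, so
\[
\EE\min\Big\{1,\sum_aY_a\Big\}\geq1-\prod_a\EE e^{-Y_a}\geq1-e^{-(1-1/e)\eta}\geq\frac\eta2.
\]
Divide each $Y_a$ into shares as before. By Lemma~\ref{lem:damage}, the shares held by cells that are not clear, on served arms, have expected sum at most $\delta\eta+\delta$. If there is no charge, every arm is served. So $\min\{1,Z_r\}+\chi_r$ has mean at least $\eta/2-2\delta\geq\eta/4$. The pool mode has probability $1/2$.

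In both cases we may take $\alpha_r=\eta/(8SJ)$. In all other rounds we take $\alpha_r=0$. Then $\sum_r\alpha_r\geq R\eta/(16SJ)\geq4mSJ$. Hence $\sum_rZ_r\geq m/2$, except with probability $2e^{-m/4}$. There are at most $Ke^{14SJ^2}$ choices of $(h',g_1,g_2)$, and we take a union bound over them.

Now take any $h'\neq h$ and any $Q$. For $G=\{h\}$ or $G=\cK$, with its matrix $P$, some type has
\[
N_G(\sigma)\,g_{P,Q}(\sigma)\geq\frac{m/2}{8SJ/3}>u+1.
\]
By \eqref{eq:refute}, $Q\notin\cC(h)\cap\cC(\cK)$. So the policy stops in step 4. The total exceptional probability is at most
\[
8\phi(T)+T^{-3}+2\big(S+Ke^{14SJ^2}\big)e^{-m/4}\leq8\phi(T)+T^{-2}.
\]
This proves Proposition~\ref{prop:ub}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:best}}
By Lemma~\ref{lem:types}, all true matrices survive epoch $T$ with probability at least $1-\epsilon T^{-3}$. Summing over epochs shows that $\pi^\circ(\epsilon)$ is $\epsilon$-correct. For the time bound, we may again take $T=2^J\geq T_0$. Let $*$ denote the best arm, and let $q=\PP^\pi(\tau>T)$.

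\subsubsection{A consequence of the competing policy}
Call $x$ \emph{easy} if $\PP^\pi(\tau>T\mid x)\leq1/4$. An equilibrium vector is easy with probability at least $1-4q$. For an easy $x$, let $t_a$ be the expected number of looks of $\pi$ at arm $a$ in the first $T$ slots. Let $b_a(x)$ be the least element of $\cB$ that is at least $t_a$. Then $\sum_ab_a(x)\leq2T+K\leq3T$.

Let $a\neq*$, and let $Q',Q''$ be irreducible with $\bar f(Q')>\bar f(Q'')$. Replacing $P_a$ by $Q'$ and $P_*$ by $Q''$ makes $*$ a wrong answer. Lemma~\ref{lem:decouple}, applied to the event $\{\tau\leq T,\ I=*\}$, gives
\begin{equation}
F_{P_a}\big(x_a;g_{P_a,Q'},b_a(x)\big)\geq10^{-3}\qquad\text{or}\qquad F_{P_*}\big(x_*;g_{P_*,Q''},T\big)\geq10^{-3}.\label{eq:either}
\end{equation}

Call round $r$ good if $\PP(\xi\text{ is easy}\mid\cF_r)\geq1/2$. As before, at least $R/2=50J\Lambda$ rounds are good, except with probability $16q$. Except with a further probability $T^{-2}$, \eqref{eq:types} holds with $s=0$ and the conclusion of Proposition~\ref{prop:search} holds for all arms and all weights. We work on these events. Then \eqref{eq:refute} gives
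\begin{equation}
Q\text{ survives }t\text{ rounds for arm }a\quad\Longrightarrow\quad\sum_{r\leq t}p_r(a,g_{P_a,Q})<\Lambda.\label{eq:absorb}
\end{equation}

\subsubsection{A halving argument}
Fix an irreducible $Q''$. Let $A_r$ be the set of arms $a\neq*$ with $\overline m_a>\bar f(Q'')$ at the start of round $r$. These sets decrease with $r$. Call round $r$ \emph{useful} if, with conditional probability at least $1/4$, the vector $\xi$ is easy and the second inequality of \eqref{eq:either} fails at $x=\xi$. We claim that at most $16(J+1)(\Lambda+1)$ useful rounds have $A_r\neq\emptyset$.

For $a\in A_1$, choose a matrix $Q'_a$ that survives longest among those with $\bar f(Q'_a)>\bar f(Q'')$. Put $g_a=g_{P_a,Q'_a}$. By \eqref{eq:absorb}, the sum of $p_r(a,g_a)$ over the rounds with $a\in A_r$ is at most $\Lambda+1$.

Every arm of $A_r$ has rank at most $|A_r|+1\leq2|A_r|$. If $\xi$ is easy, at least half of these arms have $b_a(\xi)\leq6T/|A_r|$, and so belong to $\cA_r(b)$ for every $b\leq b_a(\xi)$. The set $\cA_r(b)$ never has more than $80T/b$ arms. By \eqref{eq:either}, a useful round therefore has
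\[
\sum_{a\in A_r}p_r(a,g_a)\geq|A_r|/8.
\]
It follows that at most $16(\Lambda+1)$ useful rounds have $2^{j-1}<|A_r|\leq2^j$. Summing over $j=0,\dots,J$ proves the claim.

\subsubsection{The final steps}
First take $Q''=P_*$. The second inequality of \eqref{eq:either} always fails, so every good round is useful. After at most $16(J+1)(\Lambda+1)$ good rounds, every $a\neq*$ has $\overline m_a\leq\bar f(P_*)$.

On the other hand, $\overline m_*>\bar f(P_*)$ throughout. Indeed, $P_*$ satisfies the constraints defining $\cC(*)$ strictly. It still survives if we add a small holding probability at a state that maximises $f$, and this strictly increases $\bar f$. So arm $*$ has rank $1$ in all later rounds.

Suppose that the policy does not stop at the end of the epoch. Then some $Q''$ survives the epoch for arm $*$ and has $\bar f(Q'')<\overline m_a$ for some $a\neq*$. For this $Q''$, the set $A_r$ is never empty. A good round in which $*$ has rank $1$ is either useful or has $p_r(*,g_{P_*,Q''})\geq1/4$. By \eqref{eq:absorb}, the latter occurs at most $4\Lambda$ times. So the number of good rounds is at most
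\[
32(J+1)(\Lambda+1)+4\Lambda<50J\Lambda,
\]
a contradiction. The policy therefore stops by the end of epoch $T$, and \eqref{eq:time} completes the proof.\hfill$\square$

\section{Summary}\label{sec:sum}
We studied odd arm identification with restless Markov arms and unknown transition matrices, at a fixed error probability. For arms in equilibrium, we characterised the optimal stopping time on every instance, up to a factor polynomial in $S$ and $\log T$, through a recursion on one arm. A single policy attains this bound without any assumption on mixing, and the same sampling rule gives the corresponding result for best arm identification. Our bounds do not give the exact constant as $\epsilon\downarrow0$. They compare only with policies that are correct from every initial vector and are timed from equilibrium. We leave open the smallest possible overhead, and whether the final test can be made polynomial in $S$.

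\end{document}
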